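\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage{algorithm,algorithmic}
\DeclareMathOperator{\rank}{rank}
\newcommand{\alg}{\mathrm{ALG}}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\title{Online Elicitation of Necessarily Rank-Maximal Matchings:\\ An Elementary Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit the elicitation of necessarily rank-maximal (NRM) matchings by
next-best queries. \citet{Pet22} showed that the best competitive ratio for this
problem is $\frac32$. We give a short, self-contained proof of his theorem. The
algorithm is described by one rule: keep querying an agent as long as some
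rank-maximal matching of the revealed edges leaves this agent unmatched. Its
analysis uses only exchange arguments, and needs neither the Dulmage--Mendelsohn
decomposition nor the algorithm of \citet{IKMMP06}. The proof also repairs one
case of the original analysis, and comes with a simpler lower bound instance.
\end{abstract}

\section{Introduction}

In the house allocation problem, $n$ houses are to be distributed among $n$
agents, each of whom ranks the houses. A common objective is
\emph{rank-maximality}: hand out as many first choices as possible, then as many
second choices as possible, and so forth. Often a small part of the rankings
already determines such an allocation.

For example, suppose that three colleagues are dividing three desks. Two of them
like the desk at the window best, and the third prefers the one in the corner.
There is no reason to ask the third colleague anything else, since every best
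assignment of the desks named so far serves this colleague. Either of the other
two might be left out, so both are asked for their next choice. Repeating this
reasoning is the whole algorithm studied here.

The formal setting is due to \citet{HMSS21}. Agents reveal their rankings from
the top, one house per query, until some matching is rank-maximal however the
rankings continue. The number of queries is compared with the smallest number
that would have sufficed in hindsight. \citet{HMSS21} proved a lower bound of
$\frac43$ on this competitive ratio and conjectured a constant upper bound. The
main theorem of \citet{Pet22} settles their conjecture with a
$\frac32$-competitive algorithm, and he also gives a matching lower bound.

\subsection{Our results}

We give an elementary proof of the upper bound of $\frac32$, for every $n$ and
without an additive term (Theorem~\ref{thm:upper}). The original proof follows
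the rank-maximal matching algorithm of \citet{IKMMP06} through its sequence of
reduced graphs, deleted edges and Dulmage--Mendelsohn decompositions, and relies
on the invariants of that algorithm. We work directly with the definition of
rank-maximality. Each query after an agent's first is then justified by an
optimal matching that misses the agent, and we obtain all our bounds by comparing
this matching with the offline solution. No result of the earlier papers is used.

One case needs a new argument, namely that in which the offline solution gives
some agent a house this agent has not revealed. The appendix of the arXiv version
of \citet{Pet22} asserts that this requires $(n-1)^2$ queries. That is true if
the agent is never queried, but in general $2n-2$ queries can suffice. We handle
the case in Lemma~\ref{lem:unrevealed}. The counterexample also gives a short
proof of the lower bound (Theorem~\ref{thm:lower}).

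\subsection{Related Work}

The closest work is \citet{Pet22}, which to our knowledge contains the only
earlier proof. Both theorems are his. So are the statement of
Lemma~\ref{lem:revealed}, the idea of counting queries in groups of agents with
a common first choice, and the trade behind Lemma~\ref{lem:unrevealed}(a).
Lemma~\ref{lem:first} generalizes a step that he derives from the
Dulmage--Mendelsohn decomposition. Our algorithm is a reformulation of his: the
appendix shows that the two ask the same queries, so our analysis covers the
original algorithm too.

Trades between agents with unrevealed houses already appear in \citet{HMSS21}.
Encoding ranks by exponential weights is standard \citep{IKMMP06,Mich07}, as is
splitting the union of two matchings into paths and cycles. The truncation
property below also underlies the algorithm of \citet{IKMMP06}. Recently,
\citet{ShahYu26} studied competitive elicitation with next-best queries in voting.

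\section{Preliminaries}

Let $A$ be a set of $n$ \emph{agents} and $H$ a set of $n$ \emph{houses}. A
\emph{profile} gives each agent a strict ranking of $H$, and $\rank(a,h)$ is the
position of $h$ in the list of $a$. We identify a bipartite graph on $A\cup H$
with its edge set. For a matching $M$, the house of $a$ is $M(a)$. If there is
none, then $M$ \emph{misses} $a$.

\paragraph{Rank-maximality.}
The \emph{signature} of a matching lists its numbers of edges of rank
$1,2,\dots,n$. A matching is \emph{rank-maximal} if its signature is
lexicographically largest. Such a matching is perfect. Give each edge the weight
\[
  w(a,h)=(n+1)^{\,n-\rank(a,h)} .
\]
The signature of $M$ is the expansion of $w(M)$ in base $n+1$, so comparing
signatures is the same as comparing weights. We call a maximum-weight matching
of a graph \emph{optimal} in that graph. All optimal matchings of a graph have
the same signature, and hence the same size.

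For $0\le i\le n$, let $G_i$ consist of all edges of rank at most $i$, and write
$M_i=M\cap G_i$. We use the following \emph{truncation property}:
\[
  \text{if $M$ is optimal in $G_j$ and $i\le j$, then $M_i$ is optimal in $G_i$.}
\]
Indeed, a matching of $G_i$ that beats $M_i$ does so within the first $i$ entries
of the signature, and therefore beats $M$. We call an agent \emph{$i$-avoidable}
if some optimal matching of $G_i$ misses this agent. Every agent is
$0$-avoidable.

\paragraph{Elicitation protocol.}
In the \emph{next-best} model, the $k$th query to an agent reveals the agent's
house of rank $k$. A \emph{completion} is a profile that agrees with all answers
given. If $a$ has answered $k$ queries, then for any house $h$ there is a
completion with $\rank(a,h)\le k+1$. A matching is \emph{necessarily
rank-maximal} (NRM) if it is rank-maximal in every completion.

For a given profile, $\opt$ is the least number of queries after which an NRM
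matching exists. An online algorithm chooses each query deterministically from
the earlier answers and must output an NRM matching. It is
\emph{$\alpha$-competitive} if its number $\alg$ of queries satisfies
$\alg\le\alpha\cdot\opt$ on every profile.

\section{Rank-Maximal Matchings}

For $n=1$ no query is needed. For $n=2$ it is optimal to query one agent, give
this agent the house named, and give the other agent the remaining house. From
now on let $n\ge3$, where we use Algorithm~\ref{alg:main}.

\begin{algorithm}[ht]
\caption{Eliciting an NRM matching with next-best queries}
\label{alg:main}
\textbf{Input}: Agents $A$ and houses $H$ with $|A|=|H|=n\ge3$.\\
\textbf{Output}: An NRM matching.
\begin{algorithmic}[1]
\STATE $U\gets A$, $E\gets\emptyset$
\FOR{$i=1,\dots,n-1$}
\STATE query each agent in $U$ and add the revealed edges to $E$
\STATE $U\gets\{a\in U : \text{some optimal matching of $E$ misses $a$}\}$
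\ENDFOR
\STATE return an optimal matching of $E$, extended arbitrarily to a perfect matching
\end{algorithmic}
\end{algorithm}

Line~4 asks whether deleting $a$ preserves the maximum weight of a matching. As
the weights have $O(n\log n)$ bits, the algorithm runs in polynomial time. Let
$r_a$ be the number of queries it asks agent $a$, so that $1\le r_a\le n-1$. We
begin with correctness.

\begin{lemma}\label{lem:correct}
Algorithm~\ref{alg:main} returns an NRM matching. For $0\le i\le n-2$, we have
$r_a>i$ if and only if $a$ is $i$-avoidable.
\end{lemma}

\begin{proof}
We show by induction that after round $i$ the graphs $E$ and $G_i$ have the same
optimal matchings, and $U$ is the set of $i$-avoidable agents. This is clear for
$i=0$. Let $i\ge1$ and let $N$ be optimal in $G_i$. If $(a,h)\in N$ has rank $j$,
then $N_{j-1}$ misses $a$. By truncation $a$ is $(j-1)$-avoidable, so $(a,h)$ was
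revealed in round $j$. Thus $N\subseteq E\subseteq G_i$, which gives the claim
about $E$. The claim about $U$ follows, since by truncation every $i$-avoidable
agent is $(i-1)$-avoidable.

The output therefore extends an optimal matching of $G_{n-1}$, necessarily by
edges of rank $n$. By truncation, its signature agrees with that of a
rank-maximal matching in the first $n-1$ entries. Both matchings are perfect, so
the last entries agree too. Every completion of the answers produces the same
run, so the output is NRM.
\end{proof}

Now fix the true profile and an optimal offline solution. It asks agent $a$
exactly $k_a$ queries, so $\opt=\sum_a k_a$, and it yields an NRM matching $M$.
Until the end of the proof of Theorem~\ref{thm:upper}, the words ``revealed'' and
``completion'' refer to these offline queries. By truncation, $M_i$ is optimal in
$G_i$ for every $i$ and in every completion.

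First, the algorithm wastes at most one query on an agent whose house in $M$ is
revealed.

\begin{lemma}\label{lem:revealed}
If $a$ has revealed $M(a)$, then $r_a\le k_a+1$.
\end{lemma}

\begin{proof}
Let $i=k_a+1$ and suppose that $r_a>i$. Then some optimal matching $N$ of $G_i$
misses $a$, and hence also misses a house $h$. Reorder the unrevealed part of the
list of $a$ so that $\rank(a,h)\le i$. No edge of $M$ or $N$ changes its rank. In
this completion, $N\cup\{(a,h)\}$ is a matching of $G_i$ that is heavier than
$M_i$, a contradiction.
\end{proof}

One extra query is within a factor of $\frac32$ when $k_a\ge2$. The next lemma
takes care of agents with $k_a=1$.

\begin{lemma}\label{lem:first}
If $M(b)$ is the first choice of $a$, then $r_a\le r_b$.
\end{lemma}

\begin{proof}
Assume $a\ne b$. Let $h=M(b)$ and $i=r_a-1$, and let $N$ be an optimal matching
of $G_i$ that misses $a$. We must show that $b$ is $i$-avoidable, which is clear
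if $M_i$ misses $b$. Otherwise, take the union of $M_i$ and $N$ as a multigraph,
and replace the edge $(b,h)$ of $M_i$ by $(a,h)$. The total weight does not
decrease, all degrees are at most two, and $b$ has degree at most one. This
bipartite multigraph consists of paths and even cycles, so it splits into two
matchings of $G_i$. Their weights sum to at least $2w(N)$, so both are optimal,
and one of them misses $b$.
\end{proof}

It remains to consider an agent whose house is not revealed. Since this agent
might rank the house last, the offline solution must know a lot about everyone
else.

\begin{lemma}\label{lem:unrevealed}
Suppose that agent $z$ has not revealed $g=M(z)$, and let $a\ne z$.
\begin{enumerate}
\item[(a)] We have $\rank(a,M(a))\le\rank(z,g)$. If $k_z=0$, then $k_a\ge n-1$.
\item[(b)] We have $r_a\le k_a$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Take any completion in which $z$ ranks $g$ last and $M(a)$ in position at
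most $k_z+1$. If $a$ and $z$ trade houses, the weight of $M$ changes by
\[
  \bigl[w(z,M(a))-w(a,M(a))\bigr]+\bigl[w(a,g)-w(z,g)\bigr],
\]
which cannot be positive. The second bracket is nonnegative, so
$\rank(a,M(a))\le k_z+1$. This holds in particular for the true list of $a$, and
$k_z+1$ is at most the true rank of $g$ for $z$. If $k_z=0$, the first bracket is
nonnegative as well, so the second vanishes. Then every list consistent with the
answers of $a$ ends in $g$, which requires $k_a\ge n-1$.

(b) Let $i=k_a$ and suppose that $r_a>i$. Then $i+1<n$, and some optimal matching
$N$ of $G_i$ misses $a$. Hence $M_i$ is not perfect either. By (a), no edge of
$M$ has larger rank than $(z,g)$, so $M_i$ misses $z$.

The component of $a$ in $M_i\mathbin{\triangle}N$ is a path $P$ starting at $a$,
possibly without edges. The matchings $L=M_i\mathbin{\triangle}P$ and
$N\mathbin{\triangle}P$ of $G_i$ have total weight $2w(M_i)$, so both are
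optimal. In particular $|L|=|M_i|$, so $P$ has even length and ends at an agent
$y$ missed by $M_i$. Thus $L$ uses the same houses as $M_i$, and misses the same
agents except that $a$ takes the place of $y$. Here $y=a$ and $y=z$ are both
possible.

Now move $g$ to the end of the list of $z$. If $a$ has not revealed $g$, also
move $g$ to position $i+1$ in the list of $a$. This gives a completion in which
the first $i$ entries of every list are unchanged. Extend $L$ to a perfect
matching $M'$: give $g$ to $a$, give $M(y)$ to $z$ if $y\ne z$, and give all
remaining agents their houses in $M$. Since $w(L)=w(M_i)$, in this completion
\[
  w(M')-w(M)=\bigl[w(z,M(y))-w(z,g)\bigr]+\bigl[w(a,g)-w(y,M(y))\bigr].
\]
The first bracket is nonnegative because $z$ ranks $g$ last, and it is positive
if $y\neq z$. The second is nonnegative because
$\rank(a,g)\le i+1\le\rank(y,M(y))$, and it is positive if $y=z$ because $i+1<n$.
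So $M'$ is heavier than $M$, a contradiction.
\end{proof}

The theorem now follows by adding up.

\begin{theorem}[\citealp{Pet22}]\label{thm:upper}
In the next-best model, an NRM matching can be elicited with competitive ratio
$\frac32$. For $n\ge3$, Algorithm~\ref{alg:main} achieves this ratio.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:correct}, it remains to show that
$\sum_a r_a\le\frac32\sum_a k_a$.

Suppose first that every agent $a$ has revealed $M(a)$, so that $k_a\ge1$ and, by
Lemma~\ref{lem:revealed}, $r_a\le k_a+1$. We prove the inequality separately for
each house $h$ and the set $C$ of all agents with first choice $h$. It is
immediate if $k_a\ge2$ for all $a\in C$. Otherwise some $b\in C$ has $k_b=1$.
Then $M(b)=h$, and so every other $a\in C$ has $k_a\ge2$. If $C=\{b\}$, every
optimal matching of $G_1$ contains $(b,h)$, and $r_b=1$. If $|C|\ge2$, then
Lemma~\ref{lem:first} gives $r_a\le r_b\le2$ for all $a\in C$, and
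\[
  \sum_{a\in C}r_a\le 2|C|\le\tfrac32\,(2|C|-1)\le\tfrac32\sum_{a\in C}k_a .
\]

Suppose now that some agent $z$ has not revealed $M(z)$. By
Lemma~\ref{lem:unrevealed}(b) we have $\alg\le\opt+r_z$, so it suffices to show
that $\opt\ge2r_z$. If $k_z=0$, then Lemma~\ref{lem:unrevealed}(a) gives
$\opt\ge(n-1)^2\ge2(n-1)\ge2r_z$. If $k_z\ge1$, the first choice of $z$ is
revealed, so it equals $M(b)$ for some $b\ne z$. Lemmas~\ref{lem:unrevealed}(b)
and~\ref{lem:first} give $k_b\ge r_b\ge r_z$. Moreover, $k_z\ge1$ and
$k_a\ge r_a\ge1$ for all $a\ne z$. Hence $\opt\ge r_z+(n-1)\ge2r_z$.
\end{proof}

To see that the ratio cannot be improved, two agents competing for one house are
enough.

\begin{theorem}[\citealp{Pet22}]\label{thm:lower}
For every $\varepsilon>0$, no online algorithm for eliciting an NRM matching with
next-best queries is $(\frac32-\varepsilon)$-competitive.
\end{theorem}

\begin{proof}
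Let $n\ge4$. Two agents, the \emph{rivals}, have the same first choice, and every
other agent has a first choice shared with nobody. Exactly one house $g$ is then
nobody's first choice. In any such profile, a perfect matching is rank-maximal if
and only if it gives $g$ to a rival who ranks it at least as high as the other
rival does, and gives everyone else their first choice.

Run an online algorithm on such a profile in which both rivals rank $g$ last. It
must ask some rival $n-1$ queries, as otherwise the rival who does not receive
$g$ could have $g$ in position $n-1$. Let $x$ be the first rival to receive an
$(n-1)$st query, and let $y$ be the other one. Now interchange the last two
houses of $x$.

On the new profile the run is the same up to that query, so $x$ is asked at least
$n-1$ queries. The output must give $g$ to $x$. Hence $y$ is asked at least $n-2$
queries, as otherwise $y$ could have $g$ in position $n-2$. Further, at most one
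agent is never queried, since two such agents could each rank the other's house
first. So $\alg\ge(n-1)+(n-2)+(n-3)=3n-6$. On the other hand, asking $y$ exactly
$n-1$ queries and everyone else one query reveals all first choices and shows
that $y$ ranks $g$ last. Thus $\opt\le2n-2$, and $\frac{3n-6}{2n-2}$ tends to
$\frac32$.
\end{proof}

The last profile is the counterexample announced in the introduction. An offline
solution in which all agents reveal their houses needs $n-1$ queries to $x$,
$n-2$ queries to $y$, and one query to each other agent, for a total of
$3n-5>2n-2$. So every optimal offline solution uses an unrevealed house, although
$\opt\le2n-2<(n-1)^2$.

\section{Discussion}

The proof separates two ways in which the algorithm loses against the offline
solution. Either it asks each agent at most one query too many, or its whole
excess falls on a single agent. The lower bound instance of \citet{Pet22} is
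built on the first effect and ours on the second. Lemma~\ref{lem:correct} depends
on the truncation property, which is tied to the lexicographic objective. It
would be interesting to know what can replace it for other objectives defined by
the signature.

\appendix
\section{Relation to the original algorithm}

Nothing above depends on this appendix. Its purpose is to identify
Algorithm~\ref{alg:main} with Algorithm~2 of \citet{Pet22}, which is defined in
terms of the algorithm of \citet{IKMMP06}.

In iteration $j$, the latter computes a maximum matching of a reduced graph
$R_j\subseteq G_j$ and partitions the vertices into the even, odd and unreachable
sets $\cE_j,\cO_j,\cU_j$. \citet{IKMMP06} establish the following properties.
\begin{enumerate}
\item[(1)] Every maximum matching of $R_j$ covers $\cO_j\cup\cU_j$ and has
$|\cO_j|+\frac12|\cU_j|$ edges. With respect to any such matching, each vertex of
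$\cE_j$ is joined to an unmatched vertex by an alternating path of even length.
\item[(2)] Every optimal matching of $G_j$ is a maximum matching of $R_j$, and
the matching computed in iteration $j$ is optimal in $G_j$.
\item[(3)] For $j<i$, an edge of $R_i$ of rank at most $j$ joins $\cO_j$ to
$\cE_j$ or $\cU_j$ to $\cU_j$. An edge of $R_i$ of larger rank has both ends in
$\cE_j$.
\end{enumerate}
For $n\ge3$, the algorithm of Peters queries everyone in round $1$, and queries
$a$ in round $i+1\le n-1$ exactly if $a\in\cE_1\cap\dots\cap\cE_i$.

\begin{proposition}
For $i\ge1$, an agent $a$ is $i$-avoidable if and only if
$a\in\cE_1\cap\dots\cap\cE_i$.
\end{proposition}

\begin{proof}
Let $N$ be any optimal matching of $G_i$. By truncation, (1) and (2), for each
$j\le i$ the matching $N_j$ covers $\cO_j\cup\cU_j$ and has
$|\cO_j|+\frac12|\cU_j|$ edges. So an agent missed by $N$ lies in $\cE_j$ for all
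$j\le i$.

Conversely, let $a\in\cE_1\cap\dots\cap\cE_i$. Switching $N$ along the path given
by (1) yields a matching $N'$ of $R_i$ with $|N'|=|N|$ that misses $a$ and covers
every other vertex covered by $N$. For $j<i$ it therefore covers
$\cO_j\cup\cU_j$, and (3) gives $|N'_j|=|\cO_j|+\frac12|\cU_j|=|N_j|$. So $N'$
has the signature of $N$, and $a$ is $i$-avoidable.
\end{proof}

By Lemma~\ref{lem:correct}, the two algorithms ask the same queries. By (2), both
end with an optimal matching of $G_{n-1}$, to which any leftover pair is added.
Hence Theorem~\ref{thm:upper} holds for the original algorithm as well.

\end{document}
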